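# Sharp uncertainty relations for decentralized learning in smart active matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents that learn by copying better-rewarded neighbors need mutations to keep adapting, but mutations degrade their performance. This trade-off has been quantified by an uncertainty relation derived for weak teaching, Gaussian policy distributions and quadratic rewards. We replace it by inequalities that need none of these assumptions. We first obtain the smallest stationary policy diversity allowed by pairwise teaching, for any number of agents, any memory and any physical interactions. Within kinetic theory, an exact fluctuation–response relation turns this into a bound on the learning time. The bound is attained for every value of the selective advantage and every number of policy parameters. It implies a minimal learning time that no mutation rate, reward function or teaching precision can undercut.

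---

Swarms of small robots can improve their behavior without central control, by passing the parameters of successful agents to their neighbors [1,2]. Jung, Ozawa and Bertin described this process by a kinetic theory [3]. Near a quadratic reward maximum, their hydrodynamic equations give a learning time $\tau_L$ and a stationary policy diversity $\sigma^2$ obeying

$$\tau_L=(2D\lambda_0)^{-1/2},\qquad \sigma^2=(2D/\lambda_0)^{1/2},\qquad \tau_L\sigma^2=\lambda_0^{-1},\tag{1}$$

where $D$ is the mutation strength and $\lambda_0$ is proportional to the rate and precision of teaching. They left open how general this uncertainty relation is. The theory has since been extended to noisy memories, overlapping time scales and multicomponent policies [4], and to time-dependent targets [5]. These extensions retain the linearized teaching probability and close the moment equations with a Gaussian ansatz.

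Population genetics offers related results. The Gaussian mutation–selection balance goes back to Kimura [6], and the idea that the fitness deficit of a population limits its adaptation goes back to Haldane [7]. Ancestral lineages have been connected to static response [8] and to moving optima [9]. Information-geometric speed limits constrain instantaneous rates of evolution [10]. None of these gives the best stationary trade-off over all reward functions.

In this Letter, we determine that trade-off. Instead of closing the moment hierarchy, we bound the probability flux that teaching can carry in policy space. This yields a closed differential inequality, valid for the agent-based model itself, whose extremal solution is realized by an actual learning process. Proofs not given in the main text are in the End Matter (EM).

***Agent-based model*** – We consider $N$ agents with policies $P_i\in\mathbb R^d$, which mutate by independent diffusion with coefficient $D>0$. Positions, physical states and memories may follow any dynamics, including interactions. Agent $i$ computes a reward $R_i$ from its memory. A pair $(i,j)$ meets at a rate $k_{ij}=k_{ji}$ that may depend on the whole configuration. As in Refs. [3,4], $i$ then teaches $j$ with probability

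$$p_T=\tfrac12(1+T_{ij}),\qquad T_{ij}=\tanh[\alpha(R_i-R_j)],\tag{2}$$

and otherwise $j$ teaches $i$. The student copies the teacher's policy and memory. We allow $\alpha=\infty$, meaning $T_{ij}=\mathrm{sgn}(R_i-R_j)$.

The *encounter rate* $\gamma$ is a constant such that, in every configuration, the matrix $k$ completed by $k_{ii}=\gamma-\sum_{j\ne i}k_{ij}$ is positive semidefinite. A well-mixed swarm has $k_{ij}=\gamma/N$. By diagonal dominance, any contact network qualifies if no agent meets others at a total rate above $\gamma/2$. In the homogeneous kinetic theory of Ref. [3], $\gamma=2\lambda_T\rho$, with $\lambda_T$ the teaching rate and $\rho$ the density.

Let $\varphi(P,t)$ be the policy distribution of a randomly chosen agent $I$, with mean $\mu$. We define the diversity $\sigma^2=\langle|P-\mu|^2\rangle/d$ and the *regret* $\delta=R_{\max}-\langle R\rangle$, where $R_{\max}$ is the supremum of the reward. At finite $N$, $\sigma^2$ includes the fluctuations of the swarm average.

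***Minimal diversity*** – Without any approximation (EM A),

$$\partial_t\varphi=D\Delta\varphi+W\varphi,\qquad W(P)=\Big\langle\sum_jk_{Ij}T_{Ij}\,\Big|\,P_I=P\Big\rangle.\tag{3}$$

We call $\varepsilon=\gamma^{-1}\sup_PW\le1$ the *advantage* of the best policy. It is the net number of students that this policy wins per encounter. It is positive in a stationary state, since $\langle W\rangle=0$ and $W\equiv0$ admits no normalizable solution.

Equation (3) is not closed. However, the teaching flux $J(A)=\int_AW\varphi$ into any set $A$ of probability $u$ satisfies

$$J\le\gamma\varepsilon u,\qquad J\le\gamma u(1-u),\qquad J\le\gamma\tanh(\alpha\delta).\tag{4}$$

The last bound is a form of Haldane's cost of selection. The first two single out the increasing solution $U_\varepsilon(s)$ of

$$U''-\frac{d-1}{s}U'+U\min(\varepsilon,1-U)=0,\tag{5}$$

with $U\propto s^d$ as $s\to0$ and $U(\infty)=1$. This solution exists and is unique (EM B, C).

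**Result 1.** *In any stationary state and for any $N$, the probability that a policy lies within a distance $r$ of any given point is at most $U_\varepsilon(r\sqrt{\gamma/D})$. Hence*

$$\sigma^2\ge\frac{2D}{\gamma}\Psi_d(\varepsilon),\qquad \Psi_d(\varepsilon)=\frac1d\int_0^\infty s\,[1-U_\varepsilon(s)]\,ds.\tag{6}$$

*For every $d$ and every $\varepsilon\in(0,1]$, a stationary state of the kinetic theory attains equality.*

The optimal swarm uses sharp teaching, $\alpha=\infty$. Its reward is flat on a ball containing a fraction $1-\varepsilon$ of the agents and decreases radially outside (EM D). The function $\Psi_d$ is nonincreasing, and

$$\varepsilon\Psi_d(\varepsilon)\ge c_d\equiv\frac{j_d^2-2d}{2d},\tag{7}$$

with equality as $\varepsilon\to0$. Here $j_d$ is the first positive zero of the Bessel function $J_{d/2-1}$. Thus $c_1=\pi^2/8-1\simeq0.234$, $c_2\simeq0.446$, and $c_d\sim d/8$ at large $d$. For a scalar policy,

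$$\Psi_1=\frac{\theta^2-2(1-\varepsilon)}{2\varepsilon}+\frac{(3-2q)\theta}{\sqrt\varepsilon}+6\ln\frac{2}{1+q},\tag{8}$$

where $q=\sqrt{1-2\varepsilon/3}$ and $\theta=\arctan[(1-\varepsilon)/(q\sqrt\varepsilon)]$. In particular, $\Psi_1(1)=6\ln(3-\sqrt3)\simeq1.424$.

***Fluctuation–response relation*** – To connect diversity with dynamics, we turn to the homogeneous kinetic theory. The normalized density $f(P,M,t)$ of policy and memory obeys

$$\partial_tf=D\Delta_Pf+\mathcal A_Pf+wf,\qquad w(M)=\gamma\!\int\!\tanh\!\big[\alpha\big(R(M)-R(M')\big)\big]f(P',M')\,dP'dM'.\tag{9}$$

The operator $\mathcal A_P$ generates an arbitrary Markovian memory dynamics at fixed policy. Physical variables are assumed either to relax fast compared with teaching or to be copied as part of $M$. The memory time is unrestricted. Result 1 applies to Eq. (9) as well. Since $\tanh$ is increasing and is concave on the positive axis,

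$$\varepsilon\le\big\langle\tanh[\alpha(R_{\max}-R)]\big\rangle\le\tanh(\alpha\delta).\tag{10}$$

We define the learning time through a recovery experiment. In a stationary swarm, we displace the policies of a small random fraction of agents by a small vector $\eta$. These agents carry a label, and students inherit the label status of their teacher. The mean labeled policy relaxes as $\mu+C(t)\eta$, with $C(0)$ the identity matrix, and we set

$$\tau_L=\frac1d\int_0^\infty\mathrm{tr}\,C(t)\,dt.\tag{11}$$

The same $C(t)$ describes the response of the *whole* swarm to a displacement of all policies in two cases (EM E):

- (i) The teaching probability is linearized, as in Refs. [3–5], and the reward is arbitrary.
- (ii) The precision $\alpha$ is arbitrary, and the memory dynamics, reward and stationary state are invariant under $P-\mu\to\mu-P$ combined with a reflection of the memory.

In these cases, a landscape drifting at a small speed $c$ is followed with a lag $c\tau_L$, averaged over directions. In the Gaussian theory $C(t)=e^{-t/\tau_L}$, so Eq. (11) agrees with the definition of Ref. [3].

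Each agent has an ancestor at any earlier time, found by following the chain of its teachers. Let $K(t)$ be the covariance matrix between the policy of an agent and that of its ancestor a time $t$ earlier. We call a state *mixing* if $K(t)\to0$.

**Result 2.** *In any stationary state of Eq. (9) with finite diversity, $C(t)=-\dot K(t)/2D$. If the state is mixing,*

$$\tau_L=\sigma^2/2D.\tag{12}$$

To prove this, let $\mathcal L=D\Delta_P+\mathcal A_P+w$, with $w$ at its stationary value, and let $x=P-\mu$. Labeled agents teach and learn at the same rates as all others, so their density evolves under $\mathcal L$. Therefore

$$C_{ab}(t)=-\int x_a\,e^{t\mathcal L}\partial_bf,\qquad K_{ab}(t)=\int x_a\,e^{t\mathcal L}(x_bf).$$

Both $\mathcal A_P$ and $w$ commute with multiplication by $x_b$, and $\mathcal Lf=0$. Hence $\mathcal L(x_bf)=2D\,\partial_bf$, which gives $\dot K=-2DC$. Integrating over time, with $\mathrm{tr}\,K(0)=d\sigma^2$, yields Eq. (12).

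Equation (1) is consistent with Eq. (12). For linearized teaching without memory, the corresponding lag also follows from the standard substitution $\varphi\to e^{-cP/2D}\varphi$ for a moving optimum. The combination $2D/\sigma^2$ was conjectured in Ref. [9] as the decay rate of the mean ancestral trait. Result 2 concerns a time integral instead, and remains exact with memory and nonlinear teaching.

***Uncertainty relation*** – Combining Eqs. (6), (10) and (12) gives our main result.

**Result 3.** *For any reward function, memory dynamics, teaching precision and mutation strength, every mixing stationary state of Eq. (9) obeys*

$$\gamma\tau_L\ \ge\ \Psi_d(\varepsilon)\ \ge\ \Psi_d\big(\tanh\alpha\delta\big).\tag{13}$$

*The first inequality is attained for every $\varepsilon$ and $d$. In particular,*

$$\tau_L\tanh(\alpha\delta)\ge\frac{c_d}{\gamma},\qquad \tau_L\ge\frac{\Psi_d(1)}{\gamma},\tag{14}$$

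*and neither constant can be increased.*

The states establishing optimality are mixing and satisfy condition (ii), so optimality also holds for the collective response (EM D, E).

The first inequality in Eq. (14) is the general form of Eq. (1). It implies $\tau_L\delta\ge c_d/(\gamma\alpha)$, independently of $D$ and of the shape of the reward. For an isotropic quadratic reward, Eq. (1) corresponds to $\tau_L\delta=d/(2\gamma\alpha)$ (see also Ref. [5]). Reward design can thus improve on the quadratic choice, but at most by a factor $d/2c_d$. This factor is $2.14$ for $d=1$ and tends to $4$ at large $d$.

The second inequality has no counterpart in Eq. (1), which predicts $\tau_L\to0$ as $D$ or $\alpha$ grows. A scalar policy has a learning time of at least $1.424/\gamma$, and the minimal time grows at least linearly with $d$ for many parameters.

The proof of Eq. (7) uses only $W\le\gamma\varepsilon$, so it also covers the linearized theory. There $\tau_L\delta\ge c_d/(\gamma\alpha)$ holds for the collective response in any landscape, symmetric or not. In that case $\delta$ may be measured from the maximum of the effective reward $\langle R\,|\,P\rangle$ of Ref. [4].

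***Quadratic reward*** – As a first application, we take the setting in which Eq. (1) was derived: a fast noiseless memory and $R=-g^2|P|^2$, so that $\lambda_0=2\gamma\alpha g^2$. We keep the full teaching rule (2). Every stationary state is then symmetric and mixing, and its diversity is at least the Gaussian value (EM F). Together with Eqs. (12) and (14), this gives

$$\tau_L\sigma^2\ \ge\ \max\Big\{\frac1{\lambda_0},\ \frac{2D\,\Psi_d(1)^2}{\gamma^2}\Big\}.\tag{15}$$

The relation of Ref. [3] therefore survives at every precision as an inequality, with the same constant. As an equality, it fails by an unbounded factor when $D\lambda_0\gg\gamma^2$.

At $\alpha=\infty$, the dynamics closes exactly. Every encounter between an agent inside and an agent outside the ball $|P|<r$ is won by the former. The fraction $u(r,t)$ of agents in that ball thus obeys

$$\partial_tu=D\Big(\partial_r^2u-\frac{d-1}{r}\partial_ru\Big)+\gamma u(1-u),\tag{16}$$

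for any initial condition and any reward strictly decreasing in $|P|$. This is a radial version of the Fisher–KPP limit found in Ref. [11] for ranked particles on a line. Its stationary solution is $U_1$, so $\tau_L=\Psi_d(1)/\gamma$. In this regime, stronger mutations increase the diversity and do not shorten the learning time at all.

***Finite swarms and moving targets*** – As a second application, we derive a dynamical bound that requires neither kinetic theory, symmetry nor mixing. Suppose that the target policy moves at constant speed $c$, and that the $N$-agent system is stationary in the co-moving frame. Let $y$ be an agent's policy error along the direction of motion, and $p(y)$ its density. Integrating Eq. (3) over the half-space $y>a$ gives

$$Dp'(a)+c\,p(a)=J(\{y>a\}).$$

At the maximum of $p$ the first term vanishes. Equation (4) then yields $c\,p_{\max}\le\gamma\min(\tanh\alpha\delta,\tfrac14)$. A density bounded by $p_{\max}$ has variance at least $1/(12p_{\max}^2)$, the value for a uniform distribution. Hence

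$$\frac{\sqrt{\langle y^2\rangle}}{c}\ \ge\ \frac{1}{\sqrt{12}\,\gamma\,\min(\tanh\alpha\delta,\ 1/4)}.\tag{17}$$

The left-hand side is the time the target takes to move by the tracking error. It obeys a trade-off and a floor of the same form as Eq. (14), in the presence of arbitrary many-body correlations. We do not claim that the constants in Eq. (17) are optimal.

***Conclusion and outlook*** – We have extended the uncertainty relation of decentralized learning to arbitrary rewards, memories and teaching precisions, and found its optimal form in terms of the advantage $\varepsilon$. The diversity bound (6) and the tracking bound (17) hold for the agent-based model at any $N$. The identity (12), and hence Eq. (13), rely on homogeneous kinetic theory and on mixing. All bounds concern diffusive mutations in an unbounded policy space. They apply to every stationary state, but we have constructed such states only in the extremal cases.

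Two questions remain open. For asymmetric rewards combined with nonlinear teaching, Eq. (13) constrains the labeled response, which may differ from the collective one. In addition, the optimal bound in terms of $\alpha\delta$, rather than $\varepsilon$, is determined here only for $\alpha\delta\to0$ and $\alpha\delta\to\infty$.

## End Matter

***A. Policy balance and flux bounds*** – Let $h$ be a test function and $h_i=h(P_i)$. An encounter $(i,j)$ changes $\sum_lh_l$ by $h_i-h_j$ if $i$ teaches, and by the opposite amount otherwise. The mean change is $T_{ij}(h_i-h_j)$. Since $k_{ij}T_{ij}$ is antisymmetric,

$$\frac{d\langle h\rangle}{dt}=D\langle\Delta h\rangle+\frac1N\Big\langle\sum_ih_i\sum_jk_{ij}T_{ij}\Big\rangle,$$

which is Eq. (3). The first bound in Eq. (4) follows from the definition of $\varepsilon$.

Let $\chi_i=1$ if $P_i\in A$ and $\chi_i=0$ otherwise. Pairs inside $A$ cancel, so

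$$J(A)=\frac1N\Big\langle\sum_{i,j}k_{ij}T_{ij}\,\chi_i(1-\chi_j)\Big\rangle.\tag{18}$$

Write $\bar\chi=N^{-1}\sum_i\chi_i$. The constant vector is an eigenvector of $k$ with eigenvalue $\gamma$, and $k$ is positive semidefinite. Hence $\sum_{ij}k_{ij}\chi_i\chi_j\ge\gamma N\bar\chi^2$. With $T_{ij}\le1$ and $\langle\bar\chi^2\rangle\ge u^2$, we obtain

$$J\le\gamma\langle\bar\chi(1-\bar\chi)\rangle\le\gamma u(1-u).$$

For the third bound, insert $T_{ij}\le\tanh[\alpha(R_{\max}-R_j)]$ into Eq. (18), sum over $i$, and apply Jensen's inequality. For Eq. (9), $J=\gamma\int_A\int_{A^c}Tff'$, and the same bounds follow directly.

***B. The extremal profile*** – Set $G(U)=\min(\varepsilon,1-U)$ and $v=s^{1-d}U'$. Equation (5) reads

$$v'=-s^{1-d}UG(U).$$

The function $H=U/s^d$ obeys $H''+(d+1)H'/s+HG(s^dH)=0$, a radial equation in dimension $d+2$ with a Lipschitz nonlinearity. For each $B>0$ it has a unique solution with $H(0)=B$ and $H'(0)=0$, which depends continuously on $B$.

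Let $S_+$ be the set of $B$ for which $U$ reaches $1$ strictly before $v$ vanishes. Let $S_-$ be the set for which $v$ vanishes strictly before $U$ reaches $1$. These sets are disjoint, and they are open because both crossings are transversal.

Both are nonempty. Until either event occurs, $v\le dB$ and $U\le Bs^d$, so $v\ge B(d-s^2/2)$. Every $B>2$ therefore lies in $S_+$. As $B\to0$, $v/B$ converges locally uniformly to a positive multiple of $s^{1-d/2}J_{d/2-1}(\sqrt\varepsilon s)$, which changes sign. Small $B$ thus lies in $S_-$.

By connectedness, some $B$ belongs to neither set. The two events cannot coincide, since $U=1$ and $U'=0$ would force $U\equiv1$. For this $B$, the function $U$ increases to a limit $\ell\le1$. If $\ell<1$, then $UG(U)$ is bounded below by a positive constant at large $s$. This gives $v(s)\ge v(s)-v(2s)\ge\text{const}\times s^{2-d}$, hence $U'\ge\text{const}\times s$, which is impossible for bounded $U$. Thus $U(\infty)=1$.

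For $d=1$, the solution is explicit. Up to $s_0=\theta/\sqrt\varepsilon$, where $U=1-\varepsilon$, we have $U=b\sin(\sqrt\varepsilon s)$. Beyond $s_0$,

$$1-U=\tfrac32\,\mathrm{sech}^2\big[\tfrac12(s-s_0)+\mathrm{artanh}\,q\big].$$

Continuity of $U$ and $U'$ requires $b\sin\theta=1-\varepsilon$ and $b\cos\theta=q\sqrt\varepsilon$. The two regions contribute to $\Psi_1$ the amounts

$$\frac{\theta^2-2(1-\varepsilon)}{2\varepsilon}+\frac{q\theta}{\sqrt\varepsilon}\qquad\text{and}\qquad3(1-q)s_0+6\ln\frac2{1+q},$$

whose sum is Eq. (8).

***C. Comparison*** – Because $W$ is bounded, a stationary $\varphi$ is continuously differentiable, with locally integrable second derivatives. Let $u(r)$ be its mass in a ball of radius $r$ about any point. The quantity $r^{1-d}u'$ is the angular integral of $\varphi$, so the divergence theorem gives

$$\int_{\text{ball}}\Delta\varphi=r^{d-1}(r^{1-d}u')'.$$

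No symmetry of $\varphi$ is needed. In the variable $s=r\sqrt{\gamma/D}$, Eqs. (3) and (4) become

$$(s^{1-d}u')'+s^{1-d}uG(u)\ge0.\tag{19}$$

We now use a Sturm-type argument. The Wronskian $Z=s^{1-d}(u'U-uU')=s^{1-d}U^2(u/U)'$ satisfies $Z(0^+)=0$ and

$$Z'\ge s^{1-d}uU\,[G(U)-G(u)].$$

Suppose that $u>U$ on a maximal interval $(s_1,s_2)$. Since $G$ is nonincreasing, $Z'\ge0$ there. Also $Z(s_1)\ge0$, either because $s_1=0$ or because $u/U$ leaves the value $1$ upward. Hence $u/U$ exceeds $1$ and is nondecreasing on the interval. But $u/U\to1$ at $s_2$, whether $s_2$ is finite or infinite. This contradiction proves $u\le U$.

Centering the ball at $\mu$ and using $d\sigma^2=\int_0^\infty2r(1-u)\,dr$ gives Eq. (6). The same comparison shows that $U_\varepsilon$ is unique and nondecreasing in $\varepsilon$, so $\Psi_d$ is nonincreasing.

To prove Eq. (7), we weaken Eq. (19) by replacing $G$ with $\varepsilon$. Let $\psi$ be the normalized Dirichlet ground state of the ball of radius $s_*=j_d/\sqrt\varepsilon$, so that $\Delta\psi=-\varepsilon\psi$. This profile is also the stationary state of the "Brownian bees" model [12]. Its radial mass $V(s)$ satisfies the weakened relation with equality on $(0,s_*)$.

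The Wronskian of $u$ and $V$ is then nonnegative, so $u/V\le u(s_*)/V(s_*)\le1$. Green's identity gives $\int(s^2-s_*^2)\Delta\psi=2d$, so the second moment of $\psi$ is $(j_d^2-2d)/\varepsilon$. Thus $\gamma\varepsilon\sigma^2/2D\ge c_d$. Taking $u=U_\varepsilon$ gives Eq. (7).

***D. Optimality*** – Both constructions use Eq. (9) with an instantaneous memory, so that $R$ is a function of $P$.

First take $\alpha=\infty$, and let $\varphi$ be the radial density with mass profile $U_\varepsilon(r\sqrt{\gamma/D})$. Choose $R$ constant where $U_\varepsilon\le1-\varepsilon$ and strictly decreasing in $r$ beyond. Then $W=\gamma\varepsilon$ on the plateau and $W=\gamma(1-2U_\varepsilon)\le\gamma\varepsilon$ outside it. The flux into each centered ball equals $\gamma U_\varepsilon G(U_\varepsilon)$. By Eq. (5), $\varphi$ is therefore stationary. It has advantage $\varepsilon$ and saturates Eq. (6).

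Next fix any finite $\alpha$. Take $R=0$ for $|P|<L$ and $R=-R_0$ outside, and write $\beta=\tanh(\alpha R_0)$. If $m$ is the mass outside the ball, then exactly $W=\gamma\beta m$ inside and $W=\gamma\beta(m-1)$ outside. For large $L$, the ground state of $-D\Delta$ in a spherical well of depth $\gamma\beta$ is a stationary solution. Indeed, integrating its eigenvalue equation shows that its energy is $E=\gamma\beta m$. Hence $\varepsilon=E/\gamma$ and $\delta=R_0\varepsilon/\beta$.

As $L\to\infty$, this state, rescaled by $L$, converges with exponentially small tails to the Dirichlet ground state. Thus $EL^2/D\to j_d^2$ and $\gamma\varepsilon\sigma^2/2D\to c_d$. Together with Eqs. (6) and (7), this proves $\varepsilon\Psi_d\to c_d$ as $\varepsilon\to0$. Moreover,

$$\gamma\tau_L\tanh(\alpha\delta)\to c_d\,\frac{\alpha R_0}{\tanh(\alpha R_0)},$$

which approaches $c_d$ as $R_0\to0$. The constant in Eq. (14) is therefore optimal at every finite $\alpha$.

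***E. Collective response and mixing*** – In case (i), $w=\gamma\alpha(R-\langle R\rangle)$ depends on $f$ only through an additive constant. The solution starting from any density $f_0$ is then $e^{t\mathcal L}f_0$ divided by its mass. This is also the normalized density of labeled agents, so the two responses coincide.

In case (ii), the initial perturbation $-\eta\cdot\nabla_Pf$ is odd under the symmetry, and $\mathcal L$ preserves oddness. An odd perturbation leaves the distribution of rewards unchanged, and hence also $w$. The full linearized dynamics thus reduces to $\mathcal L$.

Mixing holds whenever $R$ is a function of $P$ and the bounded function $W$ satisfies $W\le-\kappa<0$ outside a ball. This covers both constructions in EM D. The operator $\mathcal L=D\Delta+W$ is then self-adjoint, with essential spectrum at or below $-\kappa$. The positive function $\varphi$ is its isolated, nondegenerate top eigenfunction and decays exponentially.

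Decompose $x_b\varphi$ into a multiple of $\varphi$ and an orthogonal part $\zeta$. The first term does not contribute to $K$, because $\int x_a\varphi=0$. The second, $\zeta(t)=e^{t\mathcal L}\zeta$, decays exponentially in $L^2$.

To control its tails, write $W=\min(W,-\kappa)+W_c$, where $W_c$ is bounded and compactly supported. The propagator of $D\Delta+\min(W,-\kappa)$ is bounded by $e^{-\kappa t}$ times the heat kernel. Duhamel's formula with source $W_c\zeta(t)$ then shows that $\int|x||\zeta(t)|$ decays exponentially. So does $K(t)$.

***F. Quadratic reward*** – For $R=-g^2|P|^2$, the function $W$ is radial and tends to $-\gamma$ at infinity. By EM E, any stationary state is mixing. It is also radial, being a nondegenerate ground state. Hence $\mu=0$ and $\delta=dg^2\sigma^2$.

Let $\sigma_0^2=(2D/\lambda_0)^{1/2}$ and $h=\exp(-|P|^2/2\sigma_0^2)$. Direct differentiation gives

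$$-D\Delta h-\gamma\alpha Rh=\gamma\alpha\,dg^2\sigma_0^2\,h.\tag{20}$$

Since $h$ is an increasing function of $R$, the differences $h-h'$ and $R-R'$ between two independent agents have the same sign. Stationarity and $|\tanh z|\le|z|$ imply

$$-D\langle\Delta h\rangle=\frac\gamma2\big\langle(h-h')\tanh[\alpha(R-R')]\big\rangle\le\gamma\alpha\big(\langle hR\rangle+\delta\langle h\rangle\big).$$

Comparing with the average of Eq. (20) gives $\delta\ge dg^2\sigma_0^2$, that is, $\sigma^2\ge\sigma_0^2$. By Eq. (12), $\tau_L\sigma^2=\sigma^4/2D\ge1/\lambda_0$. Writing the same product as $2D\tau_L^2$ and using Eq. (14) completes the proof of Eq. (15).
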